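# The isomorphism problem for generic sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gannon and Hanson proved that generic sampling from a self-commuting Keisler measure with an extension axiom almost surely produces a single countable structure. We remove both hypotheses. For every adequate measure without realized part, in any countable relational language, each isomorphism class has probability 0 or 1. This answers a question of Ackerman, Freer, Gannon, Hanson and Patel. We give a necessary and sufficient condition for a class of probability 1 to exist, and we determine exactly which structures arise. The last result extends the Ackerman–Freer–Patel theorem from exchangeable to spreadable random structures.

## 1. Introduction

Throughout, $L$ is a countable relational language, $\mathbb N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.

Let $\mu$ be a global Keisler measure in one variable for a complete $L$-theory. Following [GH], $\mu$ is *adequate* if its Morley powers are Borel-definable over a small model and do not depend on bracketing. It is *excellent* if it also commutes with itself. Except in Remark 5.1, we assume that $\mu$ has *no realized part*, that is, $\mu(x=a)=0$ for all $a$.

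The infinite Morley power $\mathbb P_\mu$ gives a random type in $x_1,x_2,\dots$. The structure induced on a realization is a random $L$-structure $X_\mu$ on $\mathbb N$. The *isomorphism problem* [GH, Question 4.1] asks when $X_\mu$ is almost surely isomorphic to a fixed structure.

For a finite subset $B$ of a structure, $\operatorname{dcl}(B)$ is the set of points fixed by the pointwise stabilizer of $B$ in the automorphism group, and $\operatorname{acl}(B)$ is the union of the finite orbits of that stabilizer. The structure has *trivial definable closure* if $\operatorname{dcl}(B)=B$ for all finite $B$.

### Previous results

* Gannon and Hanson [GH, Theorems 4.17–4.19] treat finite $L$ and excellent $\mu$ satisfying their measure extension axiom. They show that $X_\mu$ is almost surely isomorphic to one structure, which is $\aleph_0$-categorical and has trivial definable closure.
* Ackerman, Freer, Gannon, Hanson and Patel [AFGHP, Proposition 3.6] show that $\mathbb P(X_\mu\cong N)\in\{0,1\}$ for excellent $\mu$. They ask whether this holds for adequate $\mu$ [AFGHP, Question 3.7]. They also represent every ergodic exchangeable uniform hypergraph as some $X_\mu$.
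* Ackerman, Freer and Patel [AFP, Theorem 1.1] show that a countably infinite structure is the almost sure isomorphism type of an exchangeable random structure if and only if it has trivial definable closure. Ergodic exchangeable structures with no almost sure isomorphism type are analysed in [AFKP].

All these results rely on permutation invariance, which makes every isomorphism-invariant event trivial in the ergodic case. For adequate measures such events need not be trivial. In [GH, Example 5.5], $X_\mu$ is $(\mathbb N,<)$ with a random predicate $P$, and the sentence "the least element satisfies $P$" has probability $1/2$.

### New results

A random structure $X$ on $\mathbb N$ is *spreadable* if its restriction to each infinite subset, relabelled increasingly, has the same law as $X$. We call $X$ a *sample* if it is spreadable and, for each $n$, its restrictions to $[n]$ and $\mathbb N\setminus[n]$ are independent. For adequate $\mu$, the structure $X_\mu$ is a sample [GH, Proposition 3.7, Fact 3.8, Theorem 3.9].

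Unless stated otherwise, tuples have distinct entries and *type* means complete quantifier-free type. We write $a\equiv_B b$ if $a$ and $b$ have the same type over $B$. For a type $q(x_1,\dots,x_n)$, let $q^{(i)}$ be obtained by interchanging $x_i$ and $x_{i+1}$. Put
$$E_n=E_n(X)=\{q:\mathbb P(\operatorname{tp}(1,\dots,n)=q)>0\},\qquad E=\bigcup_{n\ge0}E_n .$$
Consider three conditions on a sample.

* **(Disc)** For every $n$, almost surely $\operatorname{tp}(1,\dots,n)\in E_n$.
* **(Ext)** Almost surely, for every increasing $n$-tuple $\bar a$ and every $q\in E_{n+1}$ extending $\operatorname{tp}(\bar a)$, infinitely many $b$ satisfy $\operatorname{tp}(\bar a,b)=q$.
* **(Swap)** If $q\in E_n$, and $q$ gives $x_i$ and $x_{i+1}$ different types over $x_1,\dots,x_{i-1}$, then $q^{(i)}\in E_n$.

Condition (Disc) is automatic for finite $L$. The adequate measure extension axiom of [GH] gives (Ext), by [GH, Lemma 4.16]; the case $n=0$ always holds by independence. The new condition is (Swap).

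The *$\exists^\infty$-formulas* are built from atomic formulas by negation, countable conjunctions with finitely many free variables, and the quantifier "there are infinitely many". The ordinary existential quantifier is not allowed. An *$\exists^\infty$-expansion* $X^\Phi$ of $X$ adds a relation for each member of a countable, possibly empty, set $\Phi$ of such formulas.

**Theorem A.** For a sample $X$, the following are equivalent.

1. $\mathbb P(X\cong N)>0$ for some $N$.
2. $\mathbb P(X\cong N)=1$ for some $N$.
3. Every $\exists^\infty$-expansion of $X$ satisfies (Disc) and (Swap).
4. Some $\exists^\infty$-expansion of $X$ satisfies (Disc), (Ext) and (Swap).

In particular, $\mathbb P(X_\mu\cong N)\in\{0,1\}$ for every adequate $\mu$ and every $N$.

In the setting of the Gannon–Hanson theorem no expansion is needed, and (Swap) is the exact replacement for self-commutation.

**Theorem B.** Let $L$ be finite and $\mu$ adequate.

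(a) If $X_\mu$ fails (Swap), every isomorphism class has probability $0$.

(b) If $\mu$ satisfies the adequate measure extension axiom and $X_\mu$ satisfies (Swap), then $\mathbb P(X_\mu\cong N)=1$ for some $N$.

(c) The structure $N$ in (b) is $\aleph_0$-categorical if and only if every $E_n$ is closed under permutations of the variables.

For excellent $\mu$ every $E_n$ is closed under permutations, so Theorem B recovers [GH, Theorems 4.17 and 4.18].

A *ray* in a structure is a sequence $v_1,v_2,\dots$ of distinct elements that is quantifier-free indiscernible over the complement of its range.

**Theorem C.** For a countably infinite $L$-structure $N$, the following are equivalent.

1. $X_\mu\cong N$ almost surely, for some adequate measure $\mu$ in some complete $L$-theory.
2. Some spreadable random structure is almost surely isomorphic to $N$.
3. For every finite $B\subseteq N$, every element of $\operatorname{dcl}(B)\setminus B$ lies on a ray.

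Theorems A and B are proved in Sections 2–5, and Theorem C in Sections 6–8. Section 9 gives examples.

## 2. Preliminaries

Isomorphism classes of structures on $\mathbb N$ are Borel [Ke, Theorem 16.6].

We use Kallenberg's representation theorem for spreadable arrays [Ka, Theorem 7.15]. If $X$ is spreadable, there are Borel functions $f_n$ and i.i.d. uniform variables $\xi_I$, indexed by the finite sets $I\subseteq\mathbb N$, such that almost surely
$$\operatorname{tp}(J)=f_{|J|}\big((\xi_I)_{I\subseteq J}\big)\quad\text{for all finite }J .$$
Here $J$ is listed increasingly, and the arguments are indexed through the increasing bijection $[|J|]\to J$.

Conditioning on $\xi_\emptyset$ shows that every spreadable structure is a mixture of samples. If $X$ is itself a sample, $\xi_\emptyset$ can be dropped. Indeed, let $H$ be an event about $X|_{[n]}$, and let $h=\mathbb P(H\mid\xi_\emptyset)$. Independence of $H$ and its translate by $n$ gives $\mathbb E h^2=(\mathbb Eh)^2$, so $h$ is almost surely constant. We may therefore assume that a sample is given by
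$$\operatorname{tp}(J)=f_{|J|}(\xi[J]),\qquad \xi[J]=(\xi_I)_{\emptyset\ne I\subseteq J}. \tag{2.1}$$
Conversely, every random structure of this form is a sample.

**Lemma 2.1.** Let $X$ be a sample.

(a) Every $\exists^\infty$-expansion of $X$ is a sample.

(b) Suppose $X$ satisfies (Disc). Almost surely, for every finite $B$ and every $c$ larger than all elements of $B$, the set $\{m:m\equiv_B c\}$ has positive natural density.

*Proof.* (a) Let $\bar a$ be a tuple with range $J$, repetitions allowed. We show by induction on $\varphi$ that the truth value of $\varphi(\bar a)$ is almost surely a Borel function of $\xi[J]$, and that this function depends only on $\varphi$ and the order pattern of $\bar a$. This gives (2.1) for the expansion.

Only the case $\varphi=\exists^\infty y\,\psi(\bar x,y)$ needs an argument. For $m>\max J$, the event $\psi(\bar a,m)$ is a fixed function of $\xi[J]$ and $(\xi_{I\cup\{m\}})_{I\subseteq J}$. Given $\xi[J]$, these events are independent and have a common probability $\pi(\xi[J])$. Almost surely, infinitely many occur exactly when $\pi(\xi[J])>0$.

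(b) Fix $B$ and $q\in E_{|B|+1}$. As in (a), the events $\operatorname{tp}(B,m)=q$ for $m>\max B$ are conditionally independent given $\xi[B]$, with a common probability $\pi_q$. Their density is almost surely $\pi_q$. The event that $\operatorname{tp}(B,c)=q$ and $\pi_q=0$ is null. There are only countably many choices of $B,c,q$. ∎

## 3. A back-and-forth argument

**Proposition 3.1.** A sample satisfying (Disc), (Ext) and (Swap) is almost surely isomorphic to a fixed structure.

Fix the family $E$ of such a sample. Call an enumeration $y_1,y_2,\dots$ of a structure *$k$-good* if every finite subsequence $\bar z$ beginning with $y_1,\dots,y_k$ has two properties:

* $\operatorname{tp}(\bar z)\in E$;
* every one-variable extension of $\operatorname{tp}(\bar z)$ in $E$ has infinitely many realizations over $\bar z$.

A $k$-good enumeration is also $(k+1)$-good.

**Lemma 3.2.** Suppose an enumeration is $k$-good, $i>k$, and $y_i,y_{i+1}$ have different types over $y_1,\dots,y_k$. Then interchanging $y_i$ and $y_{i+1}$ gives a $k$-good enumeration.

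*Proof.* We need only consider subsequences $\bar z$ of the new enumeration that contain both elements. Such a $\bar z$ comes from an old subsequence $\bar z'$ by interchanging two adjacent entries with different types over the preceding entries. So $\operatorname{tp}(\bar z)\in E$ by (Swap).

Let $q\in E$ be a one-variable extension of $\operatorname{tp}(\bar z)$. The same interchange turns $q$ into an extension $q'$ of $\operatorname{tp}(\bar z')$, and $q'\in E$ by (Swap). The infinitely many realizations of $q'$ over $\bar z'$ realize $q$ over $\bar z$. ∎

**Lemma 3.3.** Let $(y_i)$ and $(y_i')$ be $k$-good enumerations of two structures, with $\operatorname{tp}(y_1,\dots,y_k)=\operatorname{tp}(y_1',\dots,y_k')$. Let $m>k$ be least such that
$$\operatorname{tp}(y_1',\dots,y_k',y_m')=\operatorname{tp}(y_1,\dots,y_{k+1}).$$
Then there is an isomorphism sending $y_i$ to $y_i'$ for $i\le k$, and $y_{k+1}$ to $y_m'$.

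*Proof.* The index $m$ exists by goodness. By minimality, each of $y_{k+1}',\dots,y_{m-1}'$ differs from $y_m'$ in its type over $y_1',\dots,y_k'$. Lemma 3.2 therefore lets us move $y_m'$ down to position $k+1$. We obtain two $(k+1)$-good enumerations whose first $k+1$ terms have the same type.

Repeat this step, alternating the roles of the two structures. Matched elements never move again, and unmatched elements keep their relative order. On each side, the first unmatched element is matched at every second step. So every element is eventually matched. ∎

By (Disc) and (Ext), the natural enumeration of the sample is almost surely $0$-good. Lemma 3.3 with $k=0$ now proves Proposition 3.1.

## 4. An isomorphism class of positive probability forces (Swap)

In this section, $X$ is a sample with $\mathbb P(X\cong N)>0$.

**Lemma 4.1.** Almost surely, $X$ is isomorphic to a cofinite substructure of $N$.

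*Proof.* Let $H$ be this event, and let $H_n$ be the corresponding event for $X|_{\mathbb N\setminus[n]}$. Then $H\subseteq H_n$, and $\mathbb P(H)=\mathbb P(H_n)$ by spreadability. So $H$ is independent of $X|_{[n]}$ for every $n$, and hence of itself. Since $\mathbb P(H)>0$, we get $\mathbb P(H)=1$. ∎

### The expansion $Y$

Call two tuples of $N$ equivalent if they have the same length and satisfy the same $\exists^\infty$-formulas. There are countably many classes. Each class is defined by one $\exists^\infty$-formula, namely a conjunction of formulas separating it from the other classes. Let $\Phi$ consist of these defining formulas, and put $Y=X^\Phi$.

In $N^\Phi$, the type of a tuple determines its class. It therefore determines which types have infinitely many realizations over the tuple.

Deleting finitely many elements does not change the truth of $\exists^\infty$-formulas on the remaining elements. So $Y$ is almost surely isomorphic to a cofinite substructure of $N^\Phi$. Thus $Y$ is a sample satisfying (Disc), and there is a nonrandom set $\Gamma$ of types for which the following holds almost surely.

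> **(H)** For every tuple $\bar a$ in $Y$, in any order, and every type $q(\bar x,y)$ extending $\operatorname{tp}(\bar a)$, the type $q$ has infinitely many realizations over $\bar a$ if and only if $q\in\Gamma$.

For the rest of this section, types and $E$ refer to $Y$.

An element $b$ is *free over* a finite set $A\not\ni b$ if its type over $A$ has infinitely many realizations. It is then free over every subset of $A$. A sequence is *free* if each term is free over its predecessors. By (H), freeness depends only on types. By Lemma 2.1(b), almost surely all increasing tuples are free.

**Lemma 4.2.** Almost surely, a tuple is free if and only if its type lies in $E$. Moreover, $E_n\subseteq\Gamma$ for $n\geq1$, and $Y$ satisfies (Ext).

*Proof.* Each type in $E$ is, with positive probability, the type of an increasing tuple, which is free. So its nonempty initial restrictions lie in $\Gamma$. This gives one implication and the last sentence.

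Conversely, by (H), the type of a free tuple can be realized by an increasing tuple, choosing the entries one at a time. That type lies in $E$ by (Disc). ∎

The next two lemmas produce a finite isomorphism invariant and show that deleting a suitable point cannot change it. The first is a mass-transport count.

**Lemma 4.3.** Let $r\in E_{n+2}$ with $r^{(n+1)}\notin E_{n+2}$. For distinct $a,b>n$, write $a\to b$ if $\operatorname{tp}(1,\dots,n,a,b)=r$. Put
$$h(b)=|\{a:a\to b\}|,\qquad D=\{b:n+1\to b\}.$$
Almost surely, $h$ is finite everywhere and finite-to-one on $D$. With positive probability, $D$ has positive density.

*Proof.* Since $r^{(n+1)}\notin E$, almost surely $a\to b$ implies $a<b$. So $h$ is finite.

Fix $\ell$. For $n<a<b$, let $F(a,b)$ be the event that $a\to b$ and that at most $\ell$ elements $c\in[a,b)$ satisfy $c\to b$. By spreadability, its probability depends only on $b-a$; call it $p_{b-a}$.

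For fixed $b$, at most $\ell$ of the events $F(a,b)$ can occur together, because $a$ must be among the last $\ell$ elements with an arrow to $b$. Taking expectations and letting $b\to\infty$ gives $\sum_{d\geq1}p_d\le\ell$. Hence
$$\mathbb E\,|\{b\in D:h(b)\le\ell\}|\le\sum_{b>n+1}\mathbb P(F(n+1,b))\le\ell .$$
So $h$ is almost surely finite-to-one on $D$.

Finally, $n+2\in D$ with positive probability, and then Lemma 2.1(b) applies. ∎

Call $m>k$ *deletable over $[k]$* if $(Y\setminus\{m\},1,\dots,k)\cong(Y,1,\dots,k)$.

**Lemma 4.4.** For each $k$, almost surely every set of positive density contains an element deletable over $[k]$.

*Proof.* Let $\tau(Y)$ be the isomorphism type of $(Y,1,\dots,k)$. By Lemma 4.1, it almost surely lies in a fixed countable set. So, given $\varepsilon>0$, there is $K\ge k$ such that $\tau(Y)$ agrees with a Borel function of $Y|_{[K]}$ with probability greater than $1-\varepsilon$.

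For $m>K$, the structure $Y\setminus\{m\}$, relabelled increasingly, has the same law as $Y$ and the same restriction to $[K]$. Hence $m$ is deletable with probability greater than $1-2\varepsilon$.

The expected proportion of nondeletable elements in $[t]$ therefore tends to $0$. By Fatou's lemma, the set of nondeletable elements almost surely has lower density $0$. ∎

**Proposition 4.5.** Both $Y$ and $X$ satisfy (Disc) and (Swap).

*Proof.* We first prove (Swap) for the last two variables of a type of $Y$. Suppose that $r\in E_{n+2}$ gives $x_{n+1}$ and $x_{n+2}$ different types over $x_1,\dots,x_n$, but that $r^{(n+1)}\notin E$.

Use the notation of Lemma 4.3. By Lemmas 4.3 and 4.4, there is an outcome in which $h$ is finite and finite-to-one on $D$, and some $m\in D$ is deletable over $[n+1]$. Put $\ell=h(m)$.

The element $m$ is the target of an arrow. Sources and targets have different types over $[n]$, so no arrow starts at $m$. Deleting $m$ therefore changes $D$ to $D\setminus\{m\}$ and leaves $h$ unchanged on the remaining elements. Thus the finite number
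$$|\{b\in D:h(b)=\ell\}|$$
drops by one. But this number is an isomorphism invariant of $(Y,1,\dots,n+1)$, which contradicts deletability.

Now let $q\in E_n$ give $x_i,x_{i+1}$ different types over their predecessors, and let $\bar a$ realize $q$. By the case just proved and Lemma 4.2, the tuple $(a_1,\dots,a_{i-1},a_{i+1},a_i)$ is free. The interchange does not alter the set of predecessors of any later entry. So the whole interchanged tuple is free, and $q^{(i)}\in E_n$.

Finally, (Disc) passes from $Y$ to its reduct $X$, and $E_n(X)$ consists exactly of the reducts of members of $E_n(Y)$. Elements with different types in $X$ have different types in $Y$. So (Swap) also passes to $X$. ∎

## 5. Proofs of Theorems A and B

*Proof of Theorem A.* The implication (2)⇒(1) is trivial, and (4)⇒(2) follows from Proposition 3.1. For (1)⇒(3), every $\exists^\infty$-expansion of $X$ is a sample that again satisfies (1), so Proposition 4.5 applies to it.

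For (3)⇒(4), we adapt the Morley–Scott analysis of [AFKP]. Define countable sets $\Phi_\alpha$ for $\alpha<\omega_1$, and write $X_\alpha=X^{\Phi_\alpha}$. Put $\Phi_0=\emptyset$ and take unions at limits. Obtain $\Phi_{\alpha+1}$ from $\Phi_\alpha$ by adding
$$\exists^\infty y\ \bigwedge q(\bar x,y)\qquad(n\ge1,\ q\in E_{n+1}(X_\alpha)).$$
For each $n$, the number
$$c_n(\alpha)=\sum_q\mathbb P\big(\operatorname{tp}^{X_\alpha}(1,\dots,n)=q\big)^2$$
is nonincreasing in $\alpha$. A nonincreasing $\omega_1$-sequence of reals is eventually constant. So there is $\alpha$ with $c_n(\alpha+1)=c_n(\alpha)$ for all $n$. At this step no type of positive probability is split into two events of positive probability, since that would decrease some $c_n$.

Let $q\in E_{n+1}(X_\alpha)$, with $n\geq1$, and let $p$ be its restriction to the first $n$ variables. The truth value of $\exists^\infty y\bigwedge q(1,\dots,n,y)$ is then almost surely constant on the event $\operatorname{tp}(1,\dots,n)=p$. By Lemma 2.1(b) it is true with positive probability, so it is true almost surely on that event. Spreadability gives the same statement for every increasing tuple. Hence $X_\alpha$ satisfies (Ext). It satisfies (Disc) and (Swap) by (3). ∎

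*Proof of Theorem B.* Part (a) follows from Proposition 4.5, and part (b) from Proposition 3.1.

For (c), suppose that every $E_n$ is closed under permutations. Then almost surely all tuples have types in $E$, and (Ext) holds for tuples in any order. Tuples of the same type therefore have the same one-point extensions. So $N$ is ultrahomogeneous in a finite relational language, and is $\aleph_0$-categorical.

Conversely, suppose that $N$ is $\aleph_0$-categorical. Then finite sets have finite algebraic closure. Let $Y$ be the expansion of Section 4, which has the same automorphisms as $X_\mu$. There is no type $r$ as in Lemma 4.3, because with positive probability $D$ would be an infinite subset of $\operatorname{acl}([n+1])$. So the last two entries of a free tuple can always be interchanged. As in Proposition 4.5, so can any two adjacent entries. Thus $E_n(Y)$, and hence $E_n(X_\mu)$, is closed under permutations. ∎

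**Remark 5.1.** The statement of [GH, Theorem 4.17] does not exclude a realized part. That case also follows from Proposition 3.1. Regard "$x_i=x_j$" as an extra binary relation on the index set. The resulting sample satisfies (Disc), (Ext) and (Swap), and the induced structure is its quotient by this relation.

## 6. Definable elements lie on rays

We prove (2)⇒(3) of Theorem C. A spreadable structure is a mixture of samples, so we may start with a sample $X$ that is almost surely isomorphic to $N$. Let $Y$ be as in Section 4, represented as in (2.1). Types and $E$ again refer to $Y$.

A *flip* is a triple $(A,a,b)$, with $A$ finite, such that

* $a$ is free over $A$;
* $b$ is free over $A\cup\{a\}$;
* $a$ is not free over $A\cup\{b\}$.

By (H), being a flip depends only on the type of the triple.

**Lemma 6.1.** Almost surely, the following hold.

* **(F)** If $(A,a,b)$ is a flip, then $a\equiv_A b$.
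* **(T)** If $(\bar a,u,\bar c,v,w)$ is free, and both $(\bar a,u,v)$ and $(\bar a,u,w)$ are flips, then $v\equiv_{\bar au\bar c}w$.

*Proof.* For (F), list $A$ increasingly. Then $(A,a,b)$ is free and $(A,b,a)$ is not. Apply Lemma 4.2 and (Swap).

Statement (T) concerns only the type of the tuple, which lies in $E$. So it suffices to prove it almost surely when $(\bar a,u,\bar c)=(1,\dots,n)$, $v=n+1$ and $w=n+2$.

Let $G$ be the event that both triples are flips, and write $\xi_v$ for $\xi_{\{v\}}$. Let $g(s,t)$ be the probability that $v\equiv_{[n]}w$ given $\xi_v=s$ and $\xi_w=t$, computed from (2.1). It suffices to show that $g(\xi_v,\xi_w)=1$ almost surely on $G$.

Add $n$ to every index in $\bar a,u,v,w$, obtaining $\bar a',u',v',w'$ and a corresponding event $G'$. The triple $(1_{G'},\xi_{v'},\xi_{w'})$ has the same law as $(1_G,\xi_v,\xi_w)$.

On $G'$, both $([n]\cup\bar a',u',v')$ and $([n]\cup\bar a',u',w')$ are flips. This is because each element is free over earlier ones, and nonfreeness persists over larger sets. By (F), on $G'$ we have
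$$v'\equiv_{[n]}u'\equiv_{[n]}w' .$$

The event $G'$ depends only on the $\xi_I$ with $I\subseteq\bar a'\cup\{u',v',w'\}$. The event $v'\equiv_{[n]}w'$ depends only on the $\xi_I$ with $I\subseteq[n]\cup\{v'\}$ or $I\subseteq[n]\cup\{w'\}$. The only variables in common are $\xi_{v'}$ and $\xi_{w'}$. Therefore
$$\mathbb P(G')=\mathbb P\big(G'\cap\{v'\equiv_{[n]}w'\}\big)=\mathbb E\big[1_{G'}\,g(\xi_{v'},\xi_{w'})\big].$$
So $g(\xi_{v'},\xi_{w'})=1$ almost surely on $G'$, and hence $g(\xi_v,\xi_w)=1$ almost surely on $G$. ∎

Fix an outcome with $X\cong N$ in which (H), (F), (T) and Lemma 4.2 hold, and in which increasing tuples are free. The rest of the argument is deterministic.

**Lemma 6.2.** If $a$ is free over every finite set not containing it, then $a\notin\operatorname{dcl}(B)$ for every finite $B\not\ni a$.

*Proof.* We may assume that $B=[n]\setminus\{a\}$ with $n\ge a$. List $B$ increasingly, and let $a'>n$ be least with $a'\equiv_B a$. The two enumerations
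$$(B,\ a,\ n+1,\ n+2,\dots),\qquad (B,\ n+1,\dots,a',\ a,\ a'+1,\dots)$$
are free. Subsequences of free sequences are free, so both enumerations are $0$-good by Lemma 4.2 and (H). Lemma 3.3 gives an automorphism fixing $B$ pointwise and sending $a$ to $a'$. ∎

**Lemma 6.3.** If $a$ is not free over some finite set not containing it, then there is a flip $(A,a,b)$, and $a$ lies on a ray.

*Proof.* Let $b>a$ be least such that $a$ is not free over $[b]\setminus\{a\}$, and put $A=[b-1]\setminus\{a\}$. Then $(A,a,b)$ is a flip. With $A$ listed increasingly, the enumeration $(A,a,b,b+1,\dots)$ is free.

Relabel $Y$ along this enumeration, so that $A=[n]$ and $a=n+1$. Increasing tuples are still free, and (H), (F) and (T) do not depend on the labelling.

Write $x\to y$ if $\operatorname{tp}(A,x,y)=\operatorname{tp}(A,a,b)$. In that case $x$ is not free over $A\cup\{y\}$, so $x<y$. From (F) we obtain:

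> **(†)** Suppose $x\to y$ and $B\supseteq A$ is finite. If $x$ is free over $B$ and $y$ is free over $B\cup\{x\}$, then $(B,x,y)$ is a flip and $x\equiv_B y$.

Let $D=\{a\}\cup\{y:a\to y\}$. This set is infinite; list it as $a=d_0<d_1<\cdots$. We show that this sequence is a ray.

*Claim 1. We have $d_i\to y$ if and only if $y=d_j$ for some $j>i$.*

For $i=0$ this is the definition. Let $i\ge1$. If $d_i\to y$, apply (†) with $B=[d_i-1]$, which contains $A$ and $a$. This gives $a\to y$, so $y=d_j$ with $j>i$.

Also, (†) gives $d_i\equiv_A a$, so by (H) some $y$ satisfies $d_i\to y$. By (T), applied with $\bar a=A$, $u=a$ and $\bar c=(a+1,\dots,d_i)$, all $d_j$ with $j>i$ have the same type over $[d_i]$. So $d_i\to d_j$ for all $j>i$.

*Claim 2. The element $d_i$ is free over every finite set $B$ containing no $d_j$ with $j\ge i$.*

Enlarge $B$ to contain $[d_i-1]$. If the claim fails, let $c\in B$ be least such that $d_i$ is not free over $B\cap[c]$. Then $c>d_i$. With $B'=B\cap[c-1]$, the triple $(B',d_i,c)$ is a flip.

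Take $y\in D$ with $y>c$. By Claim 1 and (†), $(B',d_i,y)$ is also a flip. With $B'$ listed increasingly, $(B',d_i,c,y)$ is free. So (T) gives $c\equiv_{B'd_i}y$. Hence $d_i\to c$, which contradicts Claim 1 and the hypothesis on $B$.

*Claim 3. If $B\supseteq A$ is finite and disjoint from $D$, then all increasing $k$-tuples from $D$ have the same type over $B$.*

For $k=1$, let $c,c'\in D$, and take $y\in D$ beyond $B,c,c'$. Claims 1 and 2 and (†) give $c\equiv_B y\equiv_B c'$.

For $k\geq2$, consider increasing tuples $(\bar e,c)$ and $(\bar e',c')$ from $D$. By induction, $\bar e\equiv_B\bar e'$. By Claim 2, $c$ is free over $B\bar e$. So (H) gives an element $y$ beyond $B$ and $c'$ with
$$(\bar e',y)\equiv_B(\bar e,c).$$
The last entry of $\bar e$ has an arrow to $c$, so the last entry of $\bar e'$ has an arrow to $y$. By Claim 1, $y\in D$ and $c'\to y$. Claim 2 and (†) now give $c'\equiv_{B\bar e'}y$. Therefore $(\bar e',c')\equiv_B(\bar e,c)$.

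Claim 3 says that $(d_i)$ is a ray. ∎

A ray in $Y$ is a ray in $X$, and the two structures have the same automorphisms. Lemmas 6.2 and 6.3 thus prove (2)⇒(3) of Theorem C.

They also yield the following dichotomy. It extends the conclusion about definable closure in [GH, Theorem 4.19] to measures that do not commute with themselves.

**Corollary 6.4.** If a sample is almost surely isomorphic to $N$, then either $N$ has trivial definable closure or some finite subset of $N$ has infinite algebraic closure. In particular, if $N$ is $\aleph_0$-categorical, it has trivial definable closure.

*Proof.* If there is no flip, Lemmas 6.3 and 6.2 give the first alternative. Otherwise the type of a flip, with $A$ listed increasingly, satisfies the hypothesis of Lemma 4.3. With positive probability, the set $D$ of that lemma is an infinite subset of $\operatorname{acl}([n+1])$. ∎

## 7. Constructing a spreadable copy of $N$

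We prove (3)⇒(2) of Theorem C. The plan is to forget the order along the rays, apply [AFP], and then recover that order from the order of $\mathbb N$.

Call distinct $a,b\in N$ *twins* if they have the same type over $N\setminus\{a,b\}$. This defines the *twin graph* of $N$, which every automorphism preserves.

A sequence $v_1,v_2,\dots$ of distinct elements is a ray if and only if consecutive terms are twins. One direction is immediate. For the other, any two increasing tuples of the same length are joined by a series of moves, each replacing one entry by a neighbouring term that is not in the tuple.

**Lemma 7.1.** Let $(v_1,v_2,\dots)$ be a ray.

(a) Two distinct twins of $v_1$ outside the ray are twins of each other.

(b) An element outside the ray that is a twin of some $v_k$ is a twin of $v_1$.

(c) The component $K$ of the twin graph that contains the ray is either the range of a ray, or a two-way infinite path with no further edges.

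*Proof.* (a) Let $a,b$ be these twins. Then $(a,v_1,v_2,\dots)$ is a ray. The map that shifts this ray forward by one and fixes everything else is an embedding of $N$ into itself. It sends $a,b$ to the twins $v_1,b$. Hence $a$ and $b$ are twins.

(b) Let $a$ be the element. If $k>1$, apply (a) to the ray $(v_k,v_{k+1},\dots)$ and the elements $a,v_{k-1}$. Then use induction on $k$.

(c) List the elements of $K$ outside the ray as $a_1,a_2,\dots$, so that each is adjacent to the ray or to an earlier $a_j$. By (b) and induction, $(a_j,\dots,a_1,v_1,v_2,\dots)$ is a ray for each $j$. If the list is finite, we are done. Otherwise we can write $K=\{v_i:i\in\mathbb Z\}$ with consecutive terms twins.

Suppose there is a further edge $v_iv_j$ with $j\ge i+2$. For $l\le i$, apply (b) to the ray $(v_l,\dots,v_i,v_j,v_{j+1},\dots)$. It shows that $v_{i+1}$ is a twin of $v_l$. By (a), applied to $(v_{i+1},v_{i+2},\dots)$, the set $\{v_l:l\le i\}$ is a clique.

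In particular, $v_{l-2}v_l$ is an edge for each $l\le i$. The mirror image of the preceding argument shows that $\{v_m:m\ge l\}$ is a clique for each such $l$. So $K$ is a clique, and any enumeration of it is a ray. ∎

Consider each component that contains a ray. If it is the range of a ray, fix one such ray. Otherwise, cut the two-way path into two rays. Call the chosen rays *blocks*. They partition the set of elements that lie on rays. Applying indiscernibility to one block at a time gives:

> **(∗)** The type of a tuple is unchanged if its entries in each block are moved within that block in an order-preserving way.

Let $g\in\operatorname{Aut}(N)$. By Lemma 7.1(c), for each block $C$ there is exactly one block $C^g$ such that $g(C)\cap C^g$ is infinite, and $C\mapsto C^g$ permutes the blocks. Define a permutation $\tilde g$ of $N$ as follows. It agrees with $g$ outside the blocks, and it sends the $i$th term of $C$ to the $i$th term of $C^g$.

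**Lemma 7.2.** The map $\tilde g$ is an automorphism of $N$.

*Proof.* The set $C\cap g^{-1}(C^g)$ is infinite, and both blocks have order type $\omega$. So there are arbitrarily long increasing tuples in $C$ whose images under $g$ are increasing tuples in $C^g$.

Given a tuple $\bar a$, move its entries in each block onto such a tuple, preserving their order. Call the result $\bar a'$. By (∗),
$$\operatorname{tp}(\bar a)=\operatorname{tp}(\bar a')=\operatorname{tp}(g\bar a')=\operatorname{tp}(\tilde g\bar a).\qquad∎$$

For a tuple $\bar a$, obtain $\bar a^{\uparrow}$ by replacing its entries in each block, from left to right, by the first, second, … terms of that block. Define a structure $N^\flat$ on the universe of $N$ with the following countably many relations:

* an equivalence relation $\sim$ whose classes are the blocks and the remaining singletons;
* for each type $q$ realized in $N$, a relation $R_q$ that holds of $\bar a$ exactly when the entries of $\bar a$ are distinct and $\operatorname{tp}(\bar a^\uparrow)=q$.

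Every permutation preserving each $\sim$-class setwise is an automorphism of $N^\flat$. So is every $\tilde g$.

Assume condition (3) of Theorem C. We check that $N^\flat$ has trivial definable closure. Let $B$ be finite and $a\notin B$.

If $a$ lies in a block, transpose it with another element of that block outside $B$.

Otherwise $a$ lies on no ray. For each component that contains a ray and meets $B$, enlarge $B$ to contain at least two of its points. Still $a\notin B$, so by (3) some $g\in\operatorname{Aut}(N)$ fixes $B$ pointwise and moves $a$. An automorphism of a two-way path fixing two points is the identity. Hence $C^g=C$ for every block $C$ meeting $B$. So $\tilde g$ fixes $B$ pointwise and moves $a$.

By [AFP, Theorem 1.1], there is an exchangeable random structure $Z$ on $\mathbb N$ that is almost surely isomorphic to $N^\flat$. Define $X$ by giving each increasing tuple $\bar a$ the unique type $q$ such that $Z\models R_q(\bar a)$.

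To see that this defines a copy of $N$, take an isomorphism $f:Z\to N^\flat$. After permuting within blocks, we may assume that $f$ is increasing on each $\sim$-class. For increasing $\bar a$, (∗) then gives $\operatorname{tp}(f\bar a)=\operatorname{tp}((f\bar a)^\uparrow)$. So $X$ is well defined, and $f:X\to N$ is an isomorphism.

Finally, $X|_I$ is computed from $Z|_I$ and the order on $I$ by a rule that does not depend on $I$. So $X$ is spreadable. This proves (3)⇒(2).

## 8. Every sample comes from a Keisler measure

The implication (1)⇒(2) of Theorem C is immediate. Since spreadable structures are mixtures of samples, the next proposition gives (2)⇒(1) and completes the proof. The idea of storing the variables $\xi_I$ in types over a countable model is taken from [AFGHP], which treats exchangeable hypergraphs.

**Proposition 8.1.** Every sample in the language $L$ has the law of $X_\mu$ for some adequate $\mu$ without realized part in a complete $L$-theory.

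*Proof.* We may assume that $L\ne\emptyset$. Let $T$ be the model completion of the empty $L$-theory, let $\mathcal U$ be a monster model, and let $M\prec\mathcal U$ be countable. The theory $T$ is complete and has quantifier elimination. A nonrealized global type in $x$ is an arbitrary assignment of truth values to the formulas $R(\bar t)$, where $R\in L$, the entries of $\bar t$ lie in $\mathcal U\cup\{x\}$ (repetitions allowed), and $x$ occurs. We define $\mu$ as the law of a random such assignment.

Represent the sample as in (2.1), with each $\xi_I$ uniform in $\{0,1\}^M$. Let $d\le\infty$ be the supremum of the arities in $L$. For $1\le k<d$, choose $R_k\in L$ of arity greater than $k$. The *code* of a $k$-tuple $\bar b$ outside $M$ is the sequence of truth values
$$\big(R_k(\bar b,m,\dots,m)\big)_{m\in M}\in\{0,1\}^M .$$

Call a finite set $J\subseteq\mathcal U\setminus M$ *coherent* if $|J|<d$ and $J$ has a linear order with the following property: for each nonempty $I\subseteq J$, the increasing enumeration is the only enumeration of $I$ with nonzero code. This order is unique, and the empty set is coherent.

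Take independent uniform variables $\eta_I\in\{0,1\}^M$ for all finite $I\subseteq\mathcal U\setminus M$, including $I=\emptyset$. For each coherent $J$, with increasing enumeration $\bar b$, put $x$ after $\bar b$ and make two assignments.

1. Decide the formulas $R(\bar t)$ whose set of entries is exactly $J\cup\{x\}$ by $f_{|J|+1}$. Use the code of the increasing enumeration of $I$ as $\xi_I$ for $\emptyset\ne I\subseteq J$. Use $\eta_I$ as $\xi_{I\cup\{x\}}$ for $I\subseteq J$.
2. If $|J|+1<d$, give $(\bar b,x)$ the code $\eta_J$.

Declare all remaining formulas $R(\bar t)$ involving $x$ false. There are no conflicts: a formula determines $J$, and only the second assignment concerns formulas with entries in $M$.

The probability of any formula $\varphi(x,\bar c)$ is a Borel function of the quantifier-free type of $\bar c$ over $M$. So $\mu$ is Borel-definable over $M$, and it has no realized part. In a countable theory, measures that are Borel-definable over a countable set are closed under Morley products, and their products are associative [CGH]. Hence $\mu$ is adequate.

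By the definition of the Morley product, the type of $x_{n+1}$ over $M\cup\{x_1,\dots,x_n\}$ is generated by the rule above, with fresh variables $\eta_I$. These variables play the role of the $\xi_{I\cup\{n+1\}}$ and are almost surely nonzero. By induction on $n$, every subset of $\{x_1,\dots,x_n\}$ of size less than $d$ is almost surely coherent in the order of the indices. By the same induction, the codes and the induced structure have the joint law prescribed by (2.1). Sets of size greater than $d$ play no role, since an atomic formula has at most $d$ distinct entries. So $X_\mu$ has the required law. ∎

## 9. Examples

**A biased tournament.** In the theory of the random tournament, let $\mu$ direct the edge from $x$ to each parameter independently with probability $t\in(0,1)\setminus\{1/2\}$. This definable measure does not commute with itself. Every tournament on $[n]$ lies in $E_n$, and the extension axiom holds. So Theorem B applies, and the sample is almost surely the random tournament.

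**A limit that is not $\aleph_0$-categorical.** In dense linear orders, let $\mu=\frac12\delta_{+\infty}+\frac12\delta_{-\infty}$. Then $E_n$ consists of the orders in which each $x_i$ lies above all its predecessors or below all of them. Conditions (Ext) and (Swap) hold, but $E_3$ is not closed under permutations. The limit is $(\mathbb Z,<)$, as observed in [GH, Proposition 4.9].

**Failure of (Swap).** In [GH, Example 5.5], the type given by $P(x_1)\wedge\neg P(x_2)\wedge x_1<x_2$ lies in $E_2$, and its interchange does not. By Theorem B(a), this alone makes every isomorphism class null.

**Graphs and uniform hypergraphs.** In these structures, transposing two twins is an automorphism. Hence every finitary permutation of a ray is an automorphism, and no element of $\operatorname{dcl}(B)\setminus B$ lies on a ray. By Theorem C, a countably infinite graph or uniform hypergraph is the almost sure result of generic sampling from an adequate measure if and only if it has trivial definable closure.

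**Ordinals.** In a linear order, twins are adjacent points, so rays are convex copies of $\omega$ or its reverse. Ordinals are rigid. By Theorem C, a countably infinite ordinal is the almost sure result of generic sampling if and only if it is a limit ordinal. By [AFP], no such ordinal arises from an excellent measure.
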